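# INTEGRAL WEIGHT SPECTRAL SEQUENCES OF SMOOTH AFFINE VARIETIES

Claude

*Autonomous unpublished manuscript*

*ABSTRACT. We show that every finite spectral sequence of $\mathbf F_p$-vector spaces is, up to translation, the torsion part of the Gillet–Soulé weight spectral sequence of a smooth affine complex hypersurface. If it converges to zero, the hypersurface can be taken diffeomorphic to an affine space. We also show that the weight of a torsion class can jump by any amount in a smooth family with constant cohomology. The proofs use Bondarko's weight complexes and a construction that turns a finite motivic spectrum into a smooth hypersurface.*

## Introduction

Deligne's weight filtration [D71] is computed by a spectral sequence. Let $U$ be a smooth connected complex variety of dimension $n$, and let $X$ be a smooth projective compactification whose boundary has simple normal crossings. Let $Y^{(a)}$ be the disjoint union of the $a$-fold intersections of boundary components, with $Y^{(0)}=X$. Then
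$$E_1^{a,b}=H^b(Y^{(a)},\mathbf Z)\ \Longrightarrow\ H_c^{a+b}(U,\mathbf Z),\qquad d_r:E_r^{a,b}\to E_r^{a+r,\,b-r+1},\tag{0.0}$$
and $E_\infty^{a,b}$ is the graded piece of weight $b$.

With rational coefficients this spectral sequence degenerates at $E_2$. In particular, a contractible variety has the same rational $E_2$ as an affine space. Rational weights are also constant in a family whose cohomology sheaves are local systems [Sa90].

Gillet and Soulé [GS96] proved that, from $E_2$ on, (0.0) is an invariant of $U$ already with integer coefficients; see also [GN02] and [T02]. Bondarko [Bo10] extended the construction to Voevodsky's motives. These results leave open how much of the rational theory survives over $\mathbf Z$:

- Is there a page, independent of $U$, at which (0.0) degenerates?
- Does the topology of $U$ constrain $E_2$?
- Are integral weights constant in families?

Here is what was known. Gillet and Soulé used a Kummer surface to show that torsion classes carry new weight information. The row $b=0$ is the cohomology of a dual complex, and the torsion of dual complexes is studied in [P13] and [K13]; see [Bu26] for recent work. The analogous mod $2$ spectral sequence of a real variety need not degenerate [MP11]. On the other hand, contractible surfaces [As11] and Koras–Russell threefolds [HKØ16] have the motive of a point, so their spectral sequence is that of an affine space. We know of no earlier result prescribing the higher differentials of (0.0).

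We answer the three questions in the negative. Call a spectral sequence $(E_r,d_r)_{r\ge2}$ *finite* if $\bigoplus_{a,b}E_2^{a,b}$ is a finite group. Our main result is

**THEOREM 0.1.** *Let $E$ be a finite spectral sequence killed by a square-free integer. There is a smooth simply connected hypersurface $U\subset\mathbf A^{n+1}$ whose weight spectral sequence, from $E_2$ on, is the direct sum of a translate of $E$ and of the group $\mathbf Z$ in bidegree $(0,2n)$. If $E_\infty=0$, then $U$ is diffeomorphic to $\mathbf C^n$.*

Thus for every $r\ge 2$ there is a smooth affine variety, diffeomorphic to an affine space, for which $d_r$ is the only non-zero differential after $d_1$. For families we prove

**THEOREM 0.2.** *Let $p$ be a prime and $k\ge1$. There are a smooth affine morphism $\pi:\mathcal U\to\mathbf A^1$ and integers $i,w$ such that all the sheaves $R^j\pi_!\mathbf Z$ are constant and $H^i_c(U_s,\mathbf Z)=\mathbf Z/p$ for every $s$. This group has weight $w$ for $s\ne0$ and weight $w+k$ for $s=0$.*

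It is easy to write down motivic spectra with the required weights. The difficulty is to pass to smooth varieties without creating any other cohomology. This is done by

**PRINCIPLE 0.3.** *For every finite motivic spectrum $A$ over $\mathbf C$, there is a smooth simply connected affine hypersurface $U$ of dimension at least $3$ whose reduced motive is isomorphic to $M(A)(u)[v]$, for some integers $u,v$.*

The results have limits. We do not treat general finite spectral sequences whose exponent has a square factor, and we give no bound on $n$ or on the translation.

We first recall what we need from Voevodsky, Levine and Bondarko. We then realize the spectral sequences by motivic spectra. Next we prove Principle 0.3, passing first to a singular affine variety and then to a smooth one. Finally we deduce the two theorems and compare our construction with earlier ones.

CONVENTIONS. *Varieties are quasi-projective schemes over $\mathbf C$, possibly reducible. Coefficients are integral. Pushouts of spaces, presheaves and spectra are homotopy pushouts.*

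## 1. Motives and motivic spectra

### 1.1. Motivic spectra

Let $\mathbf{SH}$ be the $\infty$-category of motivic spectra over $\mathbf C$ [V98], with product $\otimes$ and unit $\mathbf 1$. Put $T=\mathbf G_m[1]$, where $\mathbf G_m$ is pointed by $1$. For $X$ smooth, put $S(X)=\Sigma^\infty X_+$.

The functor $S$ extends to a functor on all varieties that is $\mathbf A^1$-invariant and satisfies cdh descent [V10]. In particular it sends the square of a covering by two closed subschemes to a pushout. For a pointed variety $X$ we put $\tilde S(X)=\mathrm{cone}(\mathbf 1\to S(X))$.

A spectrum is *effective* if it lies in the localizing subcategory generated by the $S(X)$. It is *finite* if it lies in the smallest full stable subcategory containing the $S(X)\otimes T^j$, with $X$ smooth affine and $j\in\mathbf Z$. We do not add direct summands. By Mayer–Vietoris, $S(X)$ is finite for every smooth $X$.

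Finite spectra are dualizable. If $X$ is smooth projective of dimension $d$ with trivial tangent bundle, then $S(X)^\vee\simeq S(X)\otimes T^{-d}$. For both facts see [Ri05].

### 1.2. Motives and the six operations

Let $\mathbf{DM}$ be Voevodsky's category of motives and $\mathbf{DM}_{\rm gm}$ its subcategory of geometric motives [V00]. The exact tensor functor $M:\mathbf{SH}\to\mathbf{DM}$ sends $S(X)$ to $M(X)$ and $T$ to $\mathbf Z(1)[2]$. For $X$ non-empty we write $M(X)=\mathbf Z\oplus\tilde M(X)$. For $U$ smooth of pure dimension $n$,
$$M^c(U)\simeq M(U)^\vee(n)[2n]\simeq\mathbf Z(n)[2n]\oplus\tilde M(U)^\vee(n)[2n].\tag{1.2.1}$$

The relative categories $\mathbf{DM}(Y)$ have the six operations, with base change, the projection formula, localization and purity. For $f:Y\to\operatorname{Spec}\mathbf C$ one has $M(Y)=f_!f^!\mathbf Z$ [CD15]. We write $\Gamma_c(Y,-)=f_!$.

Let $i:B\to Y$ be a closed immersion with open complement $j$. Put
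$$J_B=j_*\mathbf Z,\qquad M(Y,B)=\mathrm{cone}(M(B)\to M(Y)).$$
If $Y$ is smooth of pure dimension $d$, the triangle $i_*i^!\mathbf Z\to\mathbf Z\to J_B$ gives
$$\Gamma_c(Y,J_B)(d)[2d]\simeq M(Y,B).\tag{1.2.2}$$
This isomorphism is compatible with passing to open subsets of $Y$ and with enlarging $B$.

### 1.3. Betti realization

Taking complex points gives an exact tensor functor $A\mapsto A^{\rm an}$ from $\mathbf{SH}$ to spectra. It sends the motivic Eilenberg–MacLane spectrum to the classical one [Le14]. Since $\mathbf{DM}$ is the category of modules over the former [RØ08], we obtain an exact tensor functor $\mathbf{DM}\to D(\mathbf Z)$ sending $M(A)$ to the singular chains of $A^{\rm an}$. We write $H^*(N)$ for the cohomology of the realization of a motive $N$. For a direct construction of the integral Betti realization and of its weight filtration, see [LW13], §3.

**THEOREM 1.3.1** (Levine [Le14], §7). *Let $A$ be an effective motivic spectrum and $p$ a prime. For every integer $i$, realization induces a bijection*
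$$\mathrm{Hom}_{\mathbf{SH}}(\mathbf 1[i],A/p)\ \xrightarrow{\sim}\ \pi_i(A^{\rm an}/p).$$

### 1.4. Bondarko's spectral sequence

**THEOREM 1.4.1** (Bondarko [Bo10], §§2.4 and 6). *There is an exact weight complex functor $N\mapsto N^{(\bullet)}$ from $\mathbf{DM}_{\rm gm}$ to the bounded homotopy category of Chow motives, extending the identity on Chow motives. For each $N$ there is a spectral sequence*
$$E_1^{a,b}(N)=H^b(N^{(-a)})\ \Longrightarrow\ H^{a+b}(N),$$
*which is an additive functor of $N$ from $E_2$ on.*

For $N=M^c(U)$, the boundary strata form a weight tower, and one recovers (0.0). We use two consequences of the theorem.

- For each $b$, a distinguished triangle gives a long exact sequence of the groups $E_2^{\bullet,b}$.
- The shift $[1]$ translates $E_2$ by $(1,0)$, and the twist $(1)[2]$ translates it by $(0,2)$.

For a finite spectrum $A$ we write $E_r(A)$ for $E_r(M(A))$.

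## 2. Realization by motivic spectra

Call a spectrum *bifinite* if both it and its dual are finite. Bifinite spectra are closed under sums, shifts, cones and products with $T^{\pm1}$. In 2.1 and 2.2 we fix a prime $p$.

### 2.1. Moore spectra of given weight

Let $C$ be the elliptic curve $\mathbf C/\mathbf Z[\sqrt{-p}]$. Its tangent bundle is trivial, so its top cell splits off [Rö10]:
$$S(C)\simeq\mathbf 1\oplus h\oplus T .$$
The motive $M(h)$ is a Chow motive with cohomology $H^1(C)$.

Both $h$ and $h^\vee\otimes T$ are complements of $\mathbf 1\oplus T$ in $S(C)$. So both are effective, and both are cones of maps between finite spectra. In particular $h$ is bifinite.

Let $\varphi:h\to S(C)\to S(C)\to h$ be induced by the isogeny $\sqrt{-p}$. It acts on $H^1(C)$ with cokernel $\mathbf Z/p$. Put
$$P_0=\mathrm{cone}(p:\mathbf 1\to\mathbf 1),\qquad P_1=\mathrm{cone}(\varphi).$$
For an integer $b=2j+e$ with $e\in\{0,1\}$, put
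$$Q_b=P_e\otimes T^j[-b-1].$$

**PROPOSITION 2.1.1.** *The spectrum $Q_b$ is bifinite, and $E_2(Q_b)$ consists of one group $\mathbf Z/p$, in bidegree $(-b,b)$. The spectra $Q_b^{\rm an}$ are all isomorphic.*

PROOF: The weight complex of $M(P_e)$ lies in degrees $-1$ and $0$, with differential $p$ or $M(\varphi)$. Hence $E_2(P_e)$ is $\mathbf Z/p$ in bidegree $(1,e)$, and the first assertion follows by translation.

The finite spectrum $Q_b^{\rm an}$ therefore has cohomology $\mathbf Z/p$ in degree $0$ only. So it is the Moore spectrum with homology $\mathbf Z/p$ in degree $-1$. ∎

### 2.2. Change of weight

**PROPOSITION 2.2.1.** *For $b'<b$ there is a morphism $\theta:Q_{b'}\to Q_b$ whose realization is an isomorphism.*

PROOF: By composition we may assume $b=b'+1$. Up to a shift, $Q_{b'}^\vee\otimes Q_b$ is $P_1/p$ if $b'$ is even, and $(P_1^\vee\otimes T)/p$ if $b'$ is odd. The spectra $P_1$ and $P_1^\vee\otimes T$ are effective. By Theorem 1.3.1 and duality, the map
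$$\mathrm{Hom}(Q_{b'},Q_b)\to\mathrm{Hom}(Q_{b'}^{\rm an},Q_b^{\rm an})$$
is bijective. Its target contains an isomorphism by Proposition 2.1.1. ∎

### 2.3. Finite spectral sequences

**PROPOSITION 2.3.1.** *Let $E$ be as in Theorem 0.1. There is a bifinite spectrum $A$ such that, for all $u,v$, the spectral sequence of $M(A)(u)[v]$ is the translate of $E$ by $(v-2u,2u)$.*

PROOF: The spectral sequence $E$ is the sum of its primary parts, so we may assume that it consists of $\mathbf F_p$-vector spaces. Choose bigraded complements in the filtration of $E_2$ by iterated cycles and boundaries. This writes $E_2=E_\infty\oplus\bigoplus_r(V_r\oplus V'_r)$, where $d_r$ maps $V_r$ isomorphically onto $V_r'$. Choosing bases, we reduce to two cases.

(a) $E_2$ is a single line in bidegree $(a,b)$. Take $A=Q_b[a+b]$.

(b) $E_2$ consists of two lines, in bidegrees $(a,b)$ and $(a+r,b-r+1)$, and $d_r\neq0$. Take
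$$A=\mathrm{cone}(\theta:Q_{b-r+1}\to Q_b)[a+b].$$
The source and target of $\theta$ have their $E_2$ in different rows. The long exact sequences of 1.4 then show that $E_2(A)$ consists of two groups $\mathbf Z/p$, in the required bidegrees. The abutment is zero because $A^{\rm an}=0$. The only differential that can join these two groups is $d_r$, so it is an isomorphism. The same argument applies after any twist and shift. ∎

## 3. Realization by affine varieties

### 3.1. Singular models

**PROPOSITION 3.1.1.** *Let $\alpha:A'\to A$ be a morphism of finite spectra. There are integers $c,k$ and a closed immersion $B\subset D$ of pointed affine varieties such that $\tilde S(B)\to\tilde S(D)$ is isomorphic to $\alpha\otimes\mathbf G_m^c[k]$.*

Let $\mathcal A$ be the category of smooth affine varieties. Let $L$ be the colimit-preserving extension of $S$ to presheaves on $\mathcal A$, either of spaces or of spectra. A presheaf of spectra is *finite* if it is built from finitely many cells $\Sigma^\infty X_+[m]$, with $X\in\mathcal A$ and $m\in\mathbf Z$.

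**LEMMA 3.1.2.** *For some $c$, the morphism $\alpha\otimes\mathbf G_m^c$ is isomorphic to the image under $L$ of a morphism of finite presheaves of spectra.*

PROOF: The functor $L$ is a composite of two functors. The first is the Verdier quotient by the localizing subcategory generated by a set of compact objects. These come from the empty scheme, the affine Nisnevich squares and the projections $X\times\mathbf A^1\to X$; see [AHW17] for the restriction to affine schemes. The second functor inverts $\mathbf G_m$.

Let $F_1,F_2$ be finite presheaves and let $\beta:LF_1\to LF_2$ be a morphism. After tensoring with a power of $\mathbf G_m$, the morphism $\beta$ comes from the Verdier quotient ([V98], Theorem 5.2). By [N92], Theorem 2.1, it is then a fraction $F_1\to F_3\leftarrow F_2$, in which $K=\mathrm{cone}(F_2\to F_3)$ is compact and $LK=0$.

Being compact, $K$ is a summand of a finite presheaf. So $K\oplus K[1]$ is the cone of an idempotent of a finite presheaf, and is finite. Replacing $F_3$ by $F_3\oplus K[1]$, we make $F_3$ finite. Thus $\beta$ is isomorphic to $L(F_1\to F_3)$.

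It follows that the spectra $LF\otimes\mathbf G_m^{-c}$, with $F$ finite, form a full stable subcategory. So every finite spectrum has this form, and the argument applies to $\alpha$. ∎

For an affine variety $D$, let $\mathrm{Sing}\,D$ be the presheaf of spaces $X\mapsto|\mathrm{Hom}(X\times\Delta^\bullet,D)|$, where $\Delta^\bullet$ denotes the algebraic simplices. It is $\mathbf A^1$-equivalent to the presheaf $\mathrm{Hom}(-,D)$. Hence there is a natural map $L\,\mathrm{Sing}\,D\to S(D)$.

A *model* of a presheaf of spaces $G$ is a map $G\to\mathrm{Sing}\,D$ such that the composite $LG\to S(D)$ is an isomorphism.

**LEMMA 3.1.3.** *Let $G\to\mathrm{Sing}\,D$ be a model. Let $G'$ be the pushout of a diagram $X\leftarrow X\times S^{m-1}\to G$, where $X\in\mathcal A$ and $m\ge1$. Then $G'$ has a model $G'\to\mathrm{Sing}\,D'$, compatible with a closed immersion $D\subset D'$.*

PROOF: The attaching map gives a map of spaces $S^{m-1}\to(\mathrm{Sing}\,D)(X)$. By simplicial approximation, it is represented by a simplicial map $K\to\mathrm{Hom}(X\times\Delta^\bullet,D)$, where $K$ is an iterated barycentric subdivision of the boundary of the $m$-simplex.

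Place the vertices of $K$ at affinely independent points. Let $K_{\rm alg}$ be the union of the affine spans of its simplices. The coordinate ring of $K_{\rm alg}$ is the inverse limit of the rings of these spans. So our simplicial map defines a morphism $V=X\times K_{\rm alg}\to D$.

The tautological map $X\times K\to\mathrm{Sing}\,V$ is a model. Indeed, the corresponding statement for a simplex is $\mathbf A^1$-invariance, and both sides send unions of subcomplexes to pushouts. We obtain a map of diagrams
$$(X\leftarrow X\times S^{m-1}\to G)\ \longrightarrow\ (\mathrm{Sing}\,X\leftarrow\mathrm{Sing}\,V\to\mathrm{Sing}\,D),$$
whose three components are models.

Choose a closed immersion $V\to\mathbf A^l$. It turns $V$ into a closed subscheme of both $X\times\mathbf A^l$ and $D\times\mathbf A^l$. Gluing along $V$ gives an affine variety
$$D'=(X\times\mathbf A^l)\cup_V(D\times\mathbf A^l),$$
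which contains $D\times\{0\}$. The factor $\mathbf A^l$ changes neither $\mathrm{Sing}$ nor $S$. We therefore get a map $G'\to\mathrm{Sing}\,D'$ extending the given one. It is a model, because $L$ preserves pushouts and $S$ sends this closed covering to a pushout. ∎

PROOF OF PROPOSITION 3.1.1: Let $F'\to F$ be given by Lemma 3.1.2. Its cone is finite. So there is a chain of cell attachments from $0$ to $F$ passing through $F'$.

The attaching map of a cell $\Sigma^\infty X_+[m]$ to $\Sigma^\infty G$ is an element of a stable homotopy group of the pointed space $G(X)$. After enough suspensions, it comes from an unstable homotopy group. By induction, a shift of our chain is therefore the suspension of a chain of pointed presheaves $*=G_0\to G_1\to\dots\to G_l$, in which each step is as in Lemma 3.1.3.

Start with the model $\operatorname{Spec}\mathbf C$ of $G_0$, and apply Lemma 3.1.3 at each step. ∎

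### 3.2. The kernel of a function

Let $\Psi=J_{\{0\}}\in\mathbf{DM}(\mathbf A^1)$. For a function $g$ on a variety $Y$, put $\Psi(g)=g^*\Psi$. By (1.2.2),
$$\Gamma_c(\mathbf A^1,\Psi)=0.\tag{3.2.1}$$
If $g$ is smooth along $B=g^{-1}(0)$, then $\Psi(g)=J_B$ by smooth base change.

**LEMMA 3.2.2.** *Let $g,f_1,\dots,f_m$ be functions on $Y$. Let $i:Z\to Y$ be the common zero locus of the $f_k$, and let $q:Y\times\mathbf A^m\to Y$ be the projection. Then*
$$q_!\Psi\Big(g+\sum_k y_kf_k\Big)\simeq i_*i^*\Psi(g)(-m)[-2m].$$

PROOF: Where $f_k\ne0$, the function $g+\sum y_lf_l$ can replace $y_k$ as a coordinate on the fibres. There the left side vanishes, by base change and (3.2.1). So it is supported on $Z$. Over $Z$ the function equals $g$, and the projection formula concludes. ∎

**LEMMA 3.2.3.** *Let $B_1,\dots,B_r$ be smooth divisors meeting transversally in a smooth variety. Then $J_{B_1}\otimes\dots\otimes J_{B_r}\simeq J_{B_1\cup\dots\cup B_r}$.*

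PROOF: Let $j$ be the complement of $B_r$, and consider the natural map $G\otimes J_{B_r}\to j_*j^*G$.

It is an isomorphism when $G$ is the direct image of $\mathbf Z$ from a smooth closed subvariety $W$ transversal to $B_r$. Indeed $J_{B_r}|_W=J_{B_r\cap W}$, since both are locally $\Psi(g)$ for an equation $g$ of $B_r$.

By purity, $G=J_{B_1}\otimes\dots\otimes J_{B_{r-1}}$ is an iterated extension of twists and shifts of such objects. So the map is an isomorphism for this $G$, and the lemma follows by induction on $r$. ∎

The next lemma absorbs a divisor into a function.

**LEMMA 3.2.4.** *Let $B$ be a smooth divisor in a smooth variety $Y$. Let $g$ be a function on $Y$ whose restriction $B\to\mathbf A^1$ is smooth. Let $q:Y'\to Y$ be the complement of the zero section in the line bundle dual to $\mathcal O(B)$. Let $\sigma$ be the function on $Y'$ defined by the canonical section of $\mathcal O(B)$. Then*
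$$q_!\Psi(g+\sigma)\simeq\Psi(g)\otimes J_B[-1].$$

PROOF: Put $K=q_!\Psi(g+\sigma)$. Let $i$ and $j$ be the inclusions of $B$ and of its complement.

Outside $B$, the direct image with compact support from the whole line bundle vanishes, by Lemma 3.2.2. The localization triangle for the zero section then gives $j^*K\simeq j^*\Psi(g)[-1]$. It remains to prove that
$$\Psi(g)\otimes J_B\xrightarrow{\sim}j_*j^*\Psi(g)\qquad\text{and}\qquad i^!K=0 .$$

Both assertions are local near $B$. If $s$ is a local equation of $B$, the map $(g,s)$ to $\mathbf A^2$ is smooth near $B$. All the functors involved commute with smooth pull-back. So we may assume that $Y=\mathbf A^2$ with coordinates $(g,s)$, that $Y'=Y\times\mathbf G_m$, and that $\sigma=as$, where $a$ is the coordinate on $\mathbf G_m$.

The first assertion is now Lemma 3.2.3. For the second, let $\lambda:\mathbf A^2\to\mathbf A^1$ be the projection onto $g$.

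- We have $\lambda_!K=0$. Since $a\neq0$, this follows from Lemma 3.2.2 by integrating $\Psi(g+as)$ first in the variable $s$.
- We have $\lambda_!j_*j^*K\simeq\lambda_!(\Psi(g)\otimes\Psi(s))[-1]=0$, by (3.2.1).

Hence $\lambda_!i_*i^!K=0$. As $\lambda\circ i$ is the identity, $i^!K=0$. ∎

**PROPOSITION 3.2.5.** *Let $D\subsetneq\mathbf A^N$ be closed. There are a smooth connected affine variety $Z$, a morphism $\rho:Z\to\mathbf A^N$, a smooth function $g:Z\to\mathbf A^1$ and integers $u,v$ such that*
$$\rho_!\Psi(g)\simeq J_D(u)[v].$$

PROOF: By Hironaka's theorem, there is a projective morphism $\mu:Y\to\mathbf A^N$ with the following properties: $Y$ is smooth, $\mu$ is an isomorphism outside $D$, and $\mu^{-1}(D)=B_1\cup\dots\cup B_r$ is a simple normal crossing divisor. Since $\mu_!=\mu_*$, Lemma 3.2.3 gives
$$\mu_!(J_{B_1}\otimes\dots\otimes J_{B_r})\simeq J_D .$$

Put $Y_0=Y\times\mathbf G_m$ and $g_0=x-1$, where $x$ is the coordinate on $\mathbf G_m$. For $1\le k\le r$, apply the construction of Lemma 3.2.4 to the inverse image of $B_k$ in $Y_{k-1}$. This gives $Y_k\to Y_{k-1}$ and a function $g_k=g_{k-1}+\sigma_k$. The hypothesis of the lemma holds at each step, because $\partial g_k/\partial x=1$.

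By (1.2.2) we have $\Gamma_c(\mathbf G_m,\Psi(x-1))=\mathbf Z[-1]$. Lemma 3.2.4 and the projection formula then show that the direct image with compact support of $\Psi(g_r)$ on $Y$ is
$$J_{B_1}\otimes\dots\otimes J_{B_r}[-r-1].$$

Finally, $Y_r$ is quasi-projective. So there is a torsor $Z\to Y_r$ under a vector bundle, of some rank $e$, with $Z$ affine [J73]. Let $g$ be the pull-back of $g_r$. Passing to $Z$ twists the direct image by $(-e)[-2e]$. ∎

### 3.3. Smooth models

**PROPOSITION 3.3.1.** *Let $f_1,\dots,f_m\in\mathbf C[x_1,\dots,x_l]$ define a closed subset $Z\subset\mathbf A^l$ of codimension at least $2$. Then the polynomial*
$$\phi=x_1+\sum_k y_kf_k(x)^2$$
*has no critical point on $\mathbf A^{l+m}$. The hypersurface $U=\phi^{-1}(0)$ is simply connected, and*
$$\tilde M(U)\simeq\Gamma_c(Z,\Psi(x_1))(l)[2l-1].$$

PROOF: The derivatives $\partial\phi/\partial y_k$ vanish simultaneously only over $Z$, and there $d\phi=dx_1$. So $U$ is smooth, of pure dimension $l+m-1$.

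The part $U^\circ$ of $U$ lying over $\mathbf A^l\setminus Z$ is an affine space bundle over a simply connected base. Its complement has dimension at most $l-2+m$, so $U^\circ$ is dense. Hence $U$ is connected, and $\pi_1(U)$ is a quotient of $\pi_1(U^\circ)=1$.

By (1.2.2),
$$\tilde M(U)[1]\simeq M(\mathbf A^{l+m},U)\simeq\Gamma_c(\mathbf A^{l+m},\Psi(\phi))(l+m)[2l+2m].$$
Lemma 3.2.2 computes the right side. ∎

PROOF OF PRINCIPLE 0.3: Proposition 3.1.1 gives a pointed affine variety $D\subsetneq\mathbf A^N$ such that $\tilde M(D)$ is a twist and shift of $M(A)$. Let $(Z,g)$ be given by Proposition 3.2.5. By (1.2.2), $\Gamma_c(Z,\Psi(g))$ is a twist and shift of $M(\mathbf A^N,D)\simeq\tilde M(D)[1]$.

Embed $Z$ in an affine space $\mathbf A^l$, in codimension at least $2$, with $x_1=g$. Then apply Proposition 3.3.1. We have $\dim U\ge3$, because $l\ge3$ and $m\ge2$. ∎

## 4. Weights of smooth hypersurfaces

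### 4.1. Proof of Theorem 0.1

Let $A$ be given by Proposition 2.3.1, and apply Principle 0.3 to the finite spectrum $A^\vee$. By (1.2.1), the resulting hypersurface satisfies
$$M^c(U)\simeq\mathbf Z(n)[2n]\oplus M(A)(u)[v]$$
for some $u,v$. The first assertion now follows from Theorem 1.4.1 and Proposition 2.3.1.

If $E_\infty=0$, then $H_c^*(U,\mathbf Z)$ is $\mathbf Z$, in degree $2n$. By Poincaré duality $U$ is acyclic. Being simply connected, it is contractible. By the Dimca–Ramanujam theorem ([Z00], §3), a contractible smooth affine variety of dimension $n\ge3$ is diffeomorphic to $\mathbf C^n$. ∎

REMARK 4.1.1. Applying Principle 0.3 to $A$ itself gives the same result for the weight spectral sequence of $H^*(U,\mathbf Z)$. The group $\mathbf Z$ then lies in bidegree $(0,0)$.

### 4.2. Proof of Theorem 0.2

Let $A'$ be the fibre of $\theta^\vee:Q_k^\vee\to Q_0^\vee$. Its realization is zero. Let $B\subset D\subsetneq\mathbf A^N$ be given by Proposition 3.1.1 for the morphism $A'\to Q_k^\vee$. Put
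$$\mathcal D=(D\times\{0\})\cup(B\times\mathbf A^1)\subset\mathbf A^N\times\mathbf A^1,$$
and call $t$ the last coordinate. By Mayer–Vietoris for this closed covering, $M(D)\to M(\mathcal D)$ is an isomorphism.

Let $(Z,\rho,g)$ be given by Proposition 3.2.5 for $\mathcal D$. Let $Z'\subset Z$ be the zero locus of $t\circ\rho$, and let $Z^\circ$ be its complement.

**LEMMA 4.2.1.** *Up to one common twist and shift,*
$$\Gamma_c(Z,\Psi(g))\simeq M(Q_k)^\vee,\qquad\Gamma_c(Z',\Psi(g))\simeq M(Q_0)^\vee\oplus M(A')(1)[2].$$
*Moreover, $\Gamma_c(Z^\circ,\Psi(g))$ has zero realization.*

PROOF: The motive $\Gamma_c(Z',\Psi(g))$ is the cone of $\Gamma_c(Z^\circ,\Psi(g))\to\Gamma_c(Z,\Psi(g))$. By Proposition 3.2.5 and (1.2.2), this map is a twist and shift of the composite
$$M(\mathbf A^N\times\mathbf G_m,B\times\mathbf G_m)\to M(\mathbf A^{N+1},B\times\mathbf A^1)\to M(\mathbf A^{N+1},\mathcal D).$$
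After a shift by $[-1]$, the composite becomes
$$\tilde M(B)\otimes M(\mathbf G_m)\to\tilde M(B)\to\tilde M(D).$$
The first arrow is a split projection with kernel $\tilde M(B)(1)[1]$. The second is a twist and shift of $M(A')\to M(Q_k)^\vee$. All the assertions follow. ∎

Embed $Z$ in $\mathbf A^l$, in codimension at least $2$, with $x_1=g$ and $x_2=t\circ\rho$. Let $f_1,\dots,f_m$ be equations of $Z$. Let $\mathcal U\subset\mathbf A^{l+m+1}\times\mathbf A^1$ be the zero locus of
$$\Phi=x_1+y_0(sx_2)^2+\sum_{j=1}^m y_jf_j(x)^2,$$
and let $\pi$ be the projection onto the coordinate $s$. Proposition 3.3.1 applies to every fibre, with the closed subset $Z$ for $s=0$ and $Z'$ for $s\ne0$. In particular $\pi$ is smooth.

*Weights.* By Lemma 4.2.1 and (1.2.1), there are integers $u,v$ such that
$$M^c(U_0)\simeq\mathbf Z(n)[2n]\oplus M(Q_k)(u)[v],$$
$$M^c(U_s)\simeq\mathbf Z(n)[2n]\oplus M(Q_0)(u)[v]\oplus N'\qquad(s\ne0),$$
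where $H^*(N')=0$. By Proposition 2.1.1, $H^v_c(U_s,\mathbf Z)=\mathbf Z/p$. Its weight is $2u$ for $s\ne0$ and $2u+k$ for $s=0$.

*Constancy.* We now work with complexes of sheaves for the classical topology. Formula (1.2.2) and Lemma 3.2.2 hold there, with the same proofs. Let $q:\mathbf A^{l+m+1}\times\mathbf A^1\to\mathbf A^1$ be the projection. Since $\Phi$ is smooth, there is a triangle
$$R\pi_!\mathbf Z[-2]\to Rq_!\mathbf Z\to Rq_!\Psi(\Phi),$$
whose middle term is constant.

By Lemma 3.2.2, the last term is a shift of the direct image with compact support of $\Psi(g)$ from $(Z\times\{0\})\cup(Z'\times\mathbf A^1)$. The closed subset $Z'\times\mathbf A^1$ contributes a constant complex.

The open complement $Z^\circ\times\{0\}$ contributes a complex supported at $0$. As $g$ is smooth, (1.2.2) identifies its stalk with a shift of the relative chains of the smooth pair $(Z^\circ,Z^\circ\cap g^{-1}(0))$. The motive of this pair is a twist and shift of $\Gamma_c(Z^\circ,\Psi(g))$. By Lemma 4.2.1 the stalk therefore vanishes.

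So the last term of the triangle is constant. The sheaves $R^j\pi_!\mathbf Z$ are then local systems on $\mathbf C$, and hence constant. ∎

### 4.3. Comparison with earlier constructions

The maps $\theta:Q_b\to Q_{b+2}$ are forms of the Bott element $\tau$ of motivic homotopy theory. The principle that torsion for powers of $\tau$ records long differentials is familiar from the Adams–Novikov spectral sequence; see [GWX21]. Powers of $\tau$ give only the $d_r$ with $r$ odd. The elliptic curve in 2.1 supplies the even pages.

The object $\Psi$ is the kernel of Laumon's homogeneous Fourier transform [La03]. The hypersurfaces of 3.3 follow the pattern of the Koras–Russell cubic $x+x^2y+z^2+t^3=0$ and of the affine modifications of Kaliman and Zaidenberg [KZ99]. The contractible varieties in [As11] and [HKØ16] have trivial motive. Propositions 3.1.1 and 3.2.5 are what allow an arbitrary finite spectrum to be fed into an equation of this kind.

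Kollár's realization theorems for dual complexes [K13] concern the row $b=0$, and are complementary to ours. Our hypersurfaces are unions of two affine space bundles of positive rank, so this row of $E_2$ vanishes for them. We do not know whether the boundary complex of a contractible smooth affine variety is always contractible.
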